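\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\red}{red}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
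\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Oz}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\nil}{\mathrm{nil}}

\begin{document}

\title{$E$-polynomials of character varieties\\ at all primes and for all twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel and Rodriguez-Villegas showed that the $\GL_n$-character variety of a closed surface, twisted by a root of unity $\zeta$, has $E_n(q)$ points over $\F_q$ for an explicit polynomial $E_n$. They assume that $\zeta$ has order exactly $n$ and that the characteristic does not divide $n$. We remove both assumptions. For genus at least two, every $p$-adic field and every $n$-th root of unity $\zeta$, the integral of the Hasse invariant over the integral points of the variety is $q^{-\dim}E_n(q)$. This follows from an exact count of solutions over finite rings, which we prove using the buildings of all inner forms of $\GL_n$. We also evaluate the integral on each residue disc. The disc of the trivial representation gives the Kac polynomial of the quiver with $g$ loops.
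\end{abstract}

\section{Introduction}
\stepcounter{subsection}

Fix integers $g,n\geq1$ and a scalar $\zeta$ with $\zeta^n=1$. For a tuple $\rho=(a_1,b_1,\dots,a_g,b_g)$ of invertible matrices put
\[
w(\rho):=[a_1,b_1]\cdots[a_g,b_g]\,\zeta^{-1},
\]
and consider
\[
\U:=\{\rho\in\GL_n^{2g}\mid w(\rho)=1\},\qquad \M:=\U/\!/\PGL_n,\qquad d_n:=(2g-2)n^2+2 .
\]
For a finite group $\Gamma$ containing $\zeta$ in its centre, let $N(\Gamma)$ be the number of solutions of $w(\rho)=1$ in $\Gamma^{2g}$.

For a partition $\lambda$ put $\langle\lambda,\lambda\rangle=\sum_i(\lambda_i')^2$ and $\mathcal H_\lambda(q)=q^{-\langle\lambda,\lambda\rangle/2}\prod(1-q^h)$, with one factor for each hook length $h$. Define $u_m$ and $E_n$ by
\begin{equation}\label{En}
\begin{gathered}
\log\sum_\lambda\mathcal H_\lambda(q)^{2g-2}\,T^{|\lambda|}=\sum_{m\geq1}u_m(q)T^m,\\
E_n(q):=q^{(g-1)n^2}(q-1)^2\sum_{f\mid n}\frac{\mu(f)}{f}\,u_{n/f}(q^f).
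\end{gathered}
\end{equation}
The main theorem of Hausel and Rodriguez-Villegas \cite[Theorems 3.5.1 and 3.5.2]{HRV} says that
\begin{equation}\label{hrv}
\#\M(\F_q)=\frac{N(\GL_n(\F_q))}{|\PGL_n(\F_q)|}=E_n(q)
\end{equation}
if $\zeta$ has order $n$ and the characteristic $p$ does not divide $n$. It follows that $E_n$ is the $E$-polynomial of the complex variety.

The count has been extended to punctured surfaces \cite{HLRV}, to $\SL_n$ \cite{Mer}, and to character stacks of groups with connected centre \cite{BK}. For $\zeta$ of order $n$ one now also knows the Betti numbers \cite{Sch,Mel1}, the curious Hard Lefschetz theorem \cite{Mel2} and the pure part of the cohomology \cite{SV}. The two hypotheses in \eqref{hrv}, however, cannot simply be dropped. If $\zeta$ has smaller order, then $\M$ is singular and has a different number of points; see \cite{BH} for $\zeta=1$ and $n\leq3$. If $\zeta$ has order $n$ but $p\mid n$, then the order of $\zeta$ drops modulo $p$, and the reduction of $\M$ is singular.

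We show that both hypotheses disappear once \eqref{hrv} is read as a $p$-adic integral. Let $K$ be a non-archimedean local field containing $\zeta$. Write $\Oz$ for its ring of integers, $\fp=(\varpi)$ for the maximal ideal and $\F_q$ for the residue field. For a central simple $K$-algebra $\A$ with Hasse invariant $\inv\A\in\Q/\Z$ put
\[
\varepsilon(\A):=\exp(2\pi i\inv\A).
\]
A $K$-point $y$ of the absolutely irreducible locus $\M^{\irr}$ is represented by a tuple in a unique central simple algebra $\A_y$ of degree $n$. We set $\varepsilon(y):=\varepsilon(\A_y)$. Let $\M(\Oz)^{\irr}$ be the set of such points at which the traces of all words lie in $\Oz$. It carries a natural measure $|\omega|$, recalled in \S\ref{charvar}.

\begin{theorem}\label{main}
Let $p$ be any prime, $K$ any finite extension of $\Q_p$, and $\zeta\in K$ any $n$-th root of unity. If $g=1$, assume that $\zeta$ has order $n$. Then
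\[
\int_{\M(\Oz)^{\irr}}\varepsilon\,|\omega|=q^{-d_n}E_n(q),
\]
and the integral converges absolutely.
\end{theorem}

The assumption in genus one is necessary, since $\M^{\irr}$ is otherwise empty. If $\zeta$ has order $n$ and $p\nmid n$, then $\M$ is smooth over $\Oz$ and $\varepsilon=1$. By Weil's formula \cite{Weil} the integral is then $q^{-d_n}\#\M(\F_q)$, and we recover \eqref{hrv}. In general the factor $\varepsilon$ cannot be omitted (Example~\ref{torus}).

Theorem~\ref{main} is the limit of an exact count over finite rings. Write a central simple algebra of degree $n$ as $\A=M_m(D)$, where $D$ is a division algebra of degree $d=n/m$. For a composition $\mathbf m=(m_1,\dots,m_l)$ of $m$, let $\fa\subset M_m(\Oz_D)$ be the order of matrices that are block upper triangular of type $\mathbf m$ modulo the maximal ideal of $\Oz_D$. Let $\mathfrak r$ be its radical, and put
\[
\Gamma_{\A,\mathbf m,k}:=(\fa/\varpi^k\mathfrak r)^\times .
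\]
For $\A=M_n(K)$ and $\mathbf m=(n)$ this group is $\GL_n(\Oz/\fp^{k+1})$.

\begin{theorem}\label{finite}
For every non-archimedean local field $K$, every $n$-th root of unity $\zeta\in K$, and all $g\geq1$ and $k\geq0$,
\[
\sum_{\A}\frac{\varepsilon(\A)}{d}\sum_{\mathbf m}\frac{(-1)^{l-1}}{l}\,
q^{(g-1)(n^2-d\sum m_i^2)}\,\frac{N(\Gamma_{\A,\mathbf m,k})}{|\Gamma_{\A,\mathbf m,k}|}
=q^{k(d_n-1)}\,\frac{E_n(q)}{q-1}.
\]
Here $\A$ runs over the $n$ central simple $K$-algebras of degree $n$.
\end{theorem}

Under the hypotheses of \eqref{hrv} only one term on the left is non-zero. In general each term is a sum over the irreducible characters of $\Gamma_{\A,\mathbf m,k}$, and no classification of these is available. The theorem says that all the unknown contributions cancel.

Our proof also evaluates the integral on each residue disc (Theorem~\ref{local}). One disc is of special interest. Let $A_n(q)$ be the Kac polynomial counting absolutely indecomposable $n$-dimensional representations of the quiver with one vertex and $g$ loops.

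\begin{theorem}\label{pure}
In the situation of Theorem~\ref{main}, assume that $\zeta\equiv1\bmod\fp$. Then the integral of $\varepsilon\,|\omega|$ over the points whose semisimplified reduction modulo $\fp$ is trivial equals $q^{-d_n/2}A_n(1/q)$.
\end{theorem}

The polynomial $q^{d_n/2}A_n(1/q)$ describes the pure part of the cohomology of the smooth complex variety; this was conjectured in \cite[\S4.4]{HRV} and proved in \cite{SV}. Thus the $E$-polynomial and the pure part are integrals of the same function.

The weight $\varepsilon$ comes from the work of Groechenig, Wyss and Ziegler on Higgs bundles \cite{GWZ1}. Two papers are closest to ours. Carocci, Orecchia and Wyss \cite{COW} prove that such integrals over moduli of one-dimensional sheaves and of Higgs bundles do not depend on the degree. They use the fibration in abelian varieties, which has no algebraic counterpart on $\M$. In \cite{GWZ2} integrals over residue discs are expressed by plethystic logarithms for hereditary categories, whose moduli stacks are smooth. Our Theorem~\ref{local} is a formula of that kind for the surface relation. Here the stack is singular, and characters of every positive depth contribute. We know of no earlier result of this kind for $\M$ at primes dividing $n$. We do not address the conjectural mixed Hodge polynomial of \cite{HRV}.

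Several of our tools come from representation theory. The alternating sum over facets is that of Kottwitz's Euler--Poincar\'e function \cite{Kot}. Sorting characters by a nilpotent or non-nilpotent leading term follows Bushnell \cite{Bus} and Moy--Prasad \cite{MP}, and convexity in the building is used in a similar way in \cite{BKV}. The reduction to a centralizer through a Heisenberg group goes back to Howe \cite{Howe}. For $p\mid n$ these tools leave the wildly ramified terms. We cancel those by multiplying the Frobenius map by an element representing the character, which moves the character to another inner form of $\GL_n$.

In \S\ref{prelim} we fix notation and prove some lemmas. In \S\ref{count} we follow the count as the depth increases and obtain Theorem~\ref{finite}. In \S\ref{integrals} we pass to the limit and prove Theorems~\ref{main} and~\ref{pure}.

\section{Preliminaries}\label{prelim}

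\subsection{Character varieties over a local field}\label{charvar}

In this subsection $K$ has characteristic zero. Since $\zeta^n=1$, the map $w$ takes values in $\SL_n$. It is smooth at every absolutely irreducible solution, and $\U^{\irr}\to\M^{\irr}$ is a principal $\PGL_n$-bundle. The proof of \cite[Theorem 2.2.5]{HRV} shows this, as it uses only irreducibility.

Choose generators over $\Z$ of the invariant top forms on $\GL_n$, $\SL_n$ and $\PGL_n$. Dividing the product form on $\GL_n^{2g}$ by the form on $\SL_n$ gives a form $\omega_\U$ on $\U^{\irr}$. Dividing again by the form on $\PGL_n$ gives the form $\omega$ on $\M^{\irr}$. These forms transfer to the inner forms of the three groups.

The fibre of $\U^{\irr}$ over a $K$-point $y$ is a $\PGL_n$-torsor, and $\A_y$ is the corresponding algebra. So the points with $\A_y\cong\A$ are the $\A^\times/K^\times$-orbits of absolutely irreducible solutions in $(\A^\times)^{2g}$, and the action is free. Such a point lies in $\M(\Oz)^{\irr}$ exactly when the words in $\rho$ span an $\Oz$-order of $\A$, because the trace form is non-degenerate.

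\begin{proposition}\label{density}
Assume that $g\geq2$ or that $\zeta$ has order $n$. Let $P\subset\A^\times$ be a compact open subgroup and $h$ a locally constant function on $P^{2g}$. The image of $h\,d\rho$ under $w:P^{2g}\to\SL_1(\A)$ has a continuous density near $1$. Its value at $1$ is the absolutely convergent integral of $h\,|\omega_\U|$ over the absolutely irreducible solutions in $P^{2g}$.
\end{proposition}

\begin{proof}
If $\zeta$ has order $n$, every solution is absolutely irreducible. Then $w$ is a submersion along its compact fibre over $1$, and the claim is clear.

Let $g\geq2$ and let $\pi$ be the surface group. The scheme $\Hom(\pi,\PGL_n)$ is a complete intersection of the expected dimension with rational singularities \cite{HSS} (for $\GL_n$ and $\SL_n$ this is due to Budur \cite{Bud}). Its geometric connected components are indexed by the $n$-th roots of unity \cite{Li}, and $\U$ is a $\mathbb G_m^{2g}$-torsor over one of them. Hence $\U$ is geometrically irreducible with rational singularities, and $w$ is flat along $\U$.

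Moreover $\U^{\irr}\neq\emptyset$. Indeed, over $\overline K$ we may choose $a_1,b_1$ generating the matrix algebra and solve for $a_2,b_2$, as every element of $\SL_n(\overline K)$ is a commutator. So the reducible solutions have measure zero in the smooth locus.

Now we apply a theorem of Aizenbud and Avni \cite[\S3]{AA}. If a morphism of smooth varieties is flat along a fibre with rational singularities, then the image of a compactly supported smooth measure has a continuous density near the corresponding point. Its value there is the integral over the smooth locus of the fibre.
\end{proof}

\subsection{Buildings and filtrations}\label{building}

Until the end of \S\ref{count}, $K$ has arbitrary characteristic. Let $\breve K$ be the completed maximal unramified extension, with ring of integers $\breve\Oz$, maximal ideal $\breve\fp$ and Frobenius $\sigma$. Put $V=\breve K^n$.

A \emph{norm} $x$ on $V$ is a family of lattices
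\[
V_s=\bigoplus_i\varpi^{\lceil s-x_i\rceil}\breve\Oz e_i\qquad(s\in\R)
\]
for some basis $e_i$ and real numbers $x_i$. We identify norms that differ by a translation of $s$. A subscript $s+$ denotes the union over all larger indices. Put
\[
\gr V=\bigoplus_sV_s/V_{s+},\qquad
\breve\fa_{x,s}=\{a\in\End V\mid aV_{s'}\subset V_{s'+s}\text{ for all }s'\}.
\]
A linear or $\sigma$-linear bijection $F$ \emph{scales $x$ by $\lambda$} if $FV_s=V_{s+\lambda}$ for all $s$.

Extend the standard basis by $e_{i+n}=\varpi e_i$, and let $F_j$ be the $\sigma$-linear map with $F_je_i=e_{i+j}$. It acts on $\End V$ by conjugation. Let $\A_j$ be the fixed algebra, let $G_j=\A_j^\times$, and let $G_j^1$ be the subgroup of elements whose determinant is a unit. Let $\B_j$ be the set of norms scaled by $F_j$. Let $\Delta_j\subset\B_j$ consist of the norms given in the standard basis by sequences with
\[
x_i\leq x_{i+1},\qquad x_{i+n}=x_i+1,\qquad x_{i+j}=x_i+j/n .
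\]
For $x\in\B_j$ put
\[
\fa_{x,s}=\breve\fa_{x,s}\cap\A_j,\quad \bar\fa_{x,s}=\fa_{x,s}/\fa_{x,s+},\quad
P_x=\fa_{x,0}^\times,\quad P_{x,s}=1+\fa_{x,s}\ \ (s>0).
\]
Define $\breve P_x$ and $\breve P_{x,s}$ likewise. We drop $x$ when it is fixed. We use the following standard facts \cite{BT,Kot2,MP}.

\begin{enumerate}
\item[(B1)] The algebra $\A_j\cong M_m(D)$ has invariant $-j/n$, with $m=\gcd(j,n)$. The set $\B_j$ is its building. The closed simplex $\Delta_j$ is a strict fundamental domain for $G_j^1$, and the stabilizer of $x$ in $G_j^1$ is $P_x$.
\item[(B2)] The open faces of $\Delta_j$ correspond to the non-empty subsets of $\Z/m$. If the subset has successive gaps $\mathbf m=(m_1,\dots,m_l)$, then the face has dimension $l-1$. On it, $\fa_{x,0}$ is conjugate to the order of type $\mathbf m$, with radical $\fa_{x,0+}$ and quotient $\prod_iM_{m_i}(\F_{q^d})$.
\item[(B3)] For $a\in\A_j$ and $s\in\R$, the set $\{x\in\B_j\mid a\in\fa_{x,s}\}$ is closed and convex.
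\item[(B4)] (Lang's theorem.) Two $\sigma$-linear maps scaling $x$ by the same amount are conjugate under $\breve P_x$. Taking fixed points of such a map commutes with quotients by $\breve P_{x,s}$ or $\breve\fa_{x,s}$, and $\breve\fa_{x,s}=\breve\Oz\otimes\fa_{x,s}$.
\end{enumerate}

Fix a character $\psi$ of $K$ that is trivial on $\fp$ and non-trivial on $\Oz$. The annihilator of $\fa_{x,s+}$ for the pairing $\psi(\tr ab)$ is $\fa_{x,-s}$.

On $\A_j$, and on any subspace on which the trace form is non-degenerate, we normalize Haar measure by $\vol(\Lambda)\vol(\Lambda^*)=1$. Here $\Lambda$ is a lattice and $\Lambda^*=\{a\mid\tr(a\Lambda)\subset\Oz\}$. On $P_x$ this is the measure given by the form of \S\ref{charvar}, since the trace form on $M_n(\Z)$ is unimodular. From $\fa_{0+}^*=\varpi^{-1}\fa_0$ we get
\begin{equation}\label{vol}
\vol(P_{x,0+})^2=q^{-n^2-d\sum m_i^2}.
\end{equation}

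For $\rho\in\breve P_x^{2g}$, let $\red(\rho)$ be the semisimplification of the representation of the free group on $\bigoplus_{0\leq s<1}V_s/V_{s+}$. By the Brauer--Nesbitt theorem it is determined by the characteristic polynomials of all words modulo $\breve\fp$. So it does not depend on $x$. From now on $h$ is an arbitrary complex function of $\red(\rho)$. It is invariant under conjugation, and under translation by $P_{x,0+}^{2g}$.

\subsection{Counting solutions in compact groups}

For a linear character $\theta$ of a compact open subgroup $H$, let $e_\theta$ be the function $\theta/\vol(H)$, extended by zero. For a compact open subgroup $S\subset P_x$ containing $H$ and $\zeta$ and fixing $\theta$, put
\[
I(S,\theta):=\frac1{\vol(S)}\int_{S^{2g}}h(\rho)\,e_\theta(w(\rho))\,d\rho .
\]

\begin{lemma}\label{localize}
Let $P\subset P_x$ be an open subgroup containing $\zeta$. Let $H\subset P_{x,0+}$ be an open normal subgroup of $P$, and let $\theta$ be a linear character of $H$ with stabilizer $S$ in $P$. Then the integrals of $h(\rho)e_\theta(w(\rho))$ over $P^{2g}$ and over $S^{2g}$ are equal.
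\end{lemma}

\begin{proof}
For $u\in H$ we have
\[
[au,b]=a[u,b]a^{-1}\cdot[a,b],\qquad [a,bu]=(ab)[u,a^{-1}](ab)^{-1}\cdot[a,b].
\]
So replacing $a_1$ by $a_1u$ multiplies the integrand by a character of $u$, which is trivial only if $a_1b_1a_1^{-1}\in S$. Replacing $b_1$ by $b_1u$ likewise gives the condition $(a_1b_1)a_1(a_1b_1)^{-1}\in S$. These two elements generate the same group as $a_1$ and $b_1$. Averaging over $u$ therefore restricts the integral to $a_1,b_1\in S$. Now $[a_1,b_1]$ fixes $\theta$, and the argument applies to the next pair, and so on.
\end{proof}

\subsection{Euler integrals}

For a constructible function on a bounded semialgebraic set, $\int\cdot\;d\chi$ denotes the integral with respect to the compactly supported Euler characteristic. An open cell of dimension $i$ has measure $(-1)^i$. A half-open interval has measure $0$. A non-empty compact convex semialgebraic subset of a building is contractible, and so has measure $1$. Summing over the fibres of a piecewise affine map with finite fibres preserves the integral.

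\begin{lemma}\label{nearby}
Let $\Delta$ be a closed simplex, and let $z$ be a finite linear combination of indicator functions of compact convex polytopes in $\Delta\times\R$. For $r\in\R$ put
\[
z^\pm(x)=\lim_{\eta\to0^+}\lim_{\delta\to0^+}\int_{\{y\in\Delta\,:\,|y-x|\leq\eta\}}z(y,r\pm\delta)\,d\chi(y).
\]
Then $\int_\Delta z(x,r\pm\delta)\,d\chi(x)=\int_\Delta z^\pm\,d\chi$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
We may assume that $z$ is the indicator function of one polytope. If it misses the levels $r\pm\delta$ for small $\delta$, both sides vanish. Otherwise, by convexity, $z^\pm$ is the indicator function of its non-empty slice at level $r$, and both sides equal $1$.
\end{proof}

\subsection{Gauss sums}

\begin{lemma}\label{gauss}
Let $Y$ be an affine space over $\Fb$, defined over $\F_q$ with Frobenius $F$. Let $\xi$ be a polynomial of degree at most two on $Y$, and let $\gamma$ be an affine automorphism preserving $\xi$, both defined over $\F_q$. Put
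\[
\Sigma_i=\sum_{y\in Y,\ \gamma^iFy=y}\psi(\xi(y)).
\]
\begin{enumerate}
\item We have $\Sigma_2=\Sigma_0$.
\item Suppose that over $\Fb$ the space of translations of $Y$ is a direct sum $Y_+\oplus Y_-$ of $\gamma$-stable subspaces, on each of which the quadratic part of $\xi$ vanishes. Then $\Sigma_1=\Sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the Artin--Schreier sheaf of $\psi\circ\xi$. In suitable coordinates over $\Fb$, the polynomial $\xi$ is a constant plus a sum of terms $y_1y_2$ and $cy^2+c'y$ in disjoint variables. By the K\"unneth formula, $H_c^*(Y,\mathcal L)$ has dimension at most one. If it vanishes, so do all the $\Sigma_i$. Otherwise $\gamma$, which has finite order, acts on it by a root of unity $\lambda$. The trace formula then gives $\Sigma_i=\lambda^i\Sigma_0\neq0$.

If $p=2$, the $\Sigma_i$ are rational, so $\lambda=\pm1$. If $p$ is odd, $\xi$ is its unique critical value plus a quadratic form centred at a critical point. The Gauss sums of two quadratic forms of the same dimension and rank agree up to sign, so again $\lambda=\pm1$. This proves (1).

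For (2), note that $\xi$ is affine on each coset of $Y_+$. Let $Y'$ be the union of the cosets on which it is constant. This is a $\gamma$-stable affine subspace, and $H_c^*(Y,\mathcal L)=H_c^*(Y',\mathcal L)$. On $Y'$ the function $\xi$ is affine, and it must be constant because the cohomology is non-zero. So $\lambda$ is the action of $\gamma$ on the top cohomology of $Y'$, which is $1$.
\end{proof}

\section{Counting solutions over finite rings}\label{count}

\subsection{The count as a function of the depth}

For $x\in\B_j$ and a real number $R\geq0$ define
\[
z(x,R):=I(P_x,\mathbf 1_{P_{x,R+}}),\qquad
Z_j(R):=\frac1n\int_{\Delta_j}z(x,R)\,d\chi(x),
\]
where $\mathbf 1$ denotes the trivial character, and put
\[
Z(R):=\sum_{j\bmod n}\varepsilon(\A_j)Z_j(R).
\]
The groups $P_x$ and $P_{x,R+}$ are constant on the cells of a locally finite hyperplane arrangement in $\Delta_j\times\R_{\geq0}$. Hence $Z$ is piecewise constant, and Lemma~\ref{nearby} applies on bounded ranges of $R$.

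For an integer $k$ the function $z(x,k)$ is constant on open faces. Exactly $m$ subsets of $\Z/m$ with a marked element have a given sequence of gaps. So (B2) and \eqref{vol} give
\begin{equation}\label{Zk}
Z(k)=q^{-(g-1)(2k+1)n^2}\sum_\A\frac{\varepsilon(\A)}d\sum_{\mathbf m}\frac{(-1)^{l-1}}l\,
\frac{q^{-(g-1)d\sum m_i^2}}{|\Gamma_{\A,\mathbf m,k}|}\sum_{\rho}h(\rho),
\end{equation}
where $\rho$ runs over the solutions of $w(\rho)=1$ in $\Gamma_{\A,\mathbf m,k}$.

\subsection{Depth zero}

The isomorphism classes of semisimple representations over $\Fb$ of the free group on $2g$ letters form a monoid under direct sum. In its monoid algebra, completed with respect to dimension, put
\[
\mathcal F_d:=\sum_{m\geq0}\frac{q^{-(g-1)dm^2}}{|\GL_m(\F_{q^d})|}
\sum_{\substack{\rho\in\GL_m(\F_{q^d})^{2g}\\ w(\rho)=1}}
\bigl[(\rho\oplus\sigma\rho\oplus\dots\oplus\sigma^{d-1}\rho)^{\rm ss}\bigr].
\]
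Here $w$ is formed with the reduction $\bar\zeta$ of $\zeta$. Define rational numbers $B(\alpha)$ by
\begin{equation}\label{defB}
\sum_\alpha B(\alpha)[\alpha]=\sum_{d\geq1}\frac{\mu(d)}d\log\mathcal F_d .
\end{equation}

\begin{proposition}\label{zero}
We have
\[
Z(0)=q^{-(g-1)n^2}\sum_{\dim\alpha=n}h(\alpha)B(\alpha),\qquad
\sum_{\dim\alpha=n}B(\alpha)=q^{-(g-1)n^2}\frac{E_n(q)}{q-1}.
\]
\end{proposition}

\begin{proof}
We have $\Gamma_{\A,\mathbf m,0}=\prod_i\GL_{m_i}(\F_{q^d})$, and the sum of $\varepsilon(\A)$ over the algebras of index $d$ is $\mu(d)$. So the first formula is \eqref{Zk} for $k=0$.

For the second, replace $[\alpha]$ by $T^{\dim\alpha}$. Frobenius's formula reads
\[
\frac{N(\Gamma)}{|\Gamma|}=\sum_\tau\frac{\tau(\zeta^{-1})}{\tau(1)}\Bigl(\frac{|\Gamma|}{\tau(1)}\Bigr)^{2g-2},
\]
the sum being over the irreducible characters of $\Gamma$. Insert Green's degrees and central characters, as recalled in \cite[\S3.1]{HRV}. Then $\mathcal F_d$ becomes
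\[
\prod_{e\geq1}\prod_{\theta}\ \sum_\lambda\mathcal H_\lambda(q^{de})^{2g-2}\bigl(\theta(\bar\zeta)^{-1}T^{de}\bigr)^{|\lambda|},
\]
where $\theta$ runs over the orbits of size $e$ of characters of $\F_{q^{de}}^\times$ under $\theta\mapsto\theta^{q^d}$.

For $c\mid e$, the sum of $\theta(\bar\zeta)^{-n/de}$ over the characters that factor through the norm to $\F_{q^{dc}}$ is $(q^{dc}-1)\delta_{dc}$. Here $\delta_b=1$ if $\bar\zeta^{\,n/b}=1$, and $\delta_b=0$ otherwise. By M\"obius inversion, with $e=cf$,
\[
\sum_{\dim\alpha=n}B(\alpha)=\sum_{dcf\mid n}\frac{\mu(d)\mu(f)}{dcf}\,(q^{dc}-1)\,\delta_{dc}\;u_{n/dcf}(q^{dcf}).
\]
For a fixed product $dc$, the sum of $\mu(d)$ vanishes unless $dc=1$. Since $\delta_1=1$, what remains is $(q-1)\sum_{f\mid n}\frac{\mu(f)}fu_{n/f}(q^f)$. Now use \eqref{En}.
\end{proof}

\subsection{Nilpotent leading terms}

Fix $x\in\Delta_j$ and $r\geq0$. For $\beta\in\fa_{x,-r}$ let $\bar\beta\in\bar\fa_{x,-r}$ be its leading term, an endomorphism of $\gr V$ of degree $-r$. Put
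\[
e_{\bar\beta}(1+u)=\psi(\tr\beta u)/\vol(\fa_{x,r})\qquad(u\in\fa_{x,r}),
\]
and extend by zero. For $r>0$ this is $e_\theta$ for a character $\theta$ of $P_{x,r}$. By Fourier inversion,
\begin{equation}\label{fourier}
z(x,r)=\frac1{\vol(P_x)}\sum_{\bar\beta\in\bar\fa_{x,-r}}\int_{P_x^{2g}}h(\rho)\,e_{\bar\beta}(w(\rho))\,d\rho .
\end{equation}
Let $z_{\nil}(x)$ be the part of this sum in which $\bar\beta$ is nilpotent.

\begin{proposition}\label{nilpotent}
For small $\delta>0$ we have $Z_j(r+\delta)=Z_j(r)$. If $r>0$, then also
\[
Z_j(r-\delta)=\frac1n\int_{\Delta_j}z_{\nil}\,d\chi .
\]
\end{proposition}

\begin{proof}
We compute the functions $z^\pm$ of Lemma~\ref{nearby}. Let $\Omega\subset\B_j$ be a small closed ball around $x$. Let $R=r\pm\delta$, with $\delta$ much smaller than its radius. For $y\in\Omega$ we have
\[
P_{x,0+}\subset P_y\subset P_x,\qquad \fa_{x,r+}\subset\fa_{y,R+}\subset\fa_{x,r}.
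\]
Hence the indicator function of $P_{y,R+}$, divided by its volume, is the sum of the $e_{\bar\beta}$ with $\beta\in\fa_{y,-R}$. The fibre of $\Omega\to\Omega/P_x=\Omega\cap\Delta_j$ over $y$ has $[P_x:P_y]$ elements. Therefore
\begin{equation}\label{ball}
\int_{\Omega\cap\Delta_j}z(y,R)\,d\chi(y)
=\frac1{\vol(P_x)}\sum_{\bar\beta}\int_{P_x^{2g}}\chi(\Omega_{\bar\beta,\rho})\,h(\rho)\,e_{\bar\beta}(w(\rho))\,d\rho,
\end{equation}
where
\[
\Omega_{\bar\beta,\rho}=\{y\in\Omega\mid\rho\in P_y^{2g},\ \beta\in\fa_{y,-R}\}.
\]
By (B3) this set is compact and convex. So its Euler characteristic is $1$ unless it is empty. For $R=r+\delta$ it contains $x$, and thus $z^+(x)=z(x,r)$.

Now let $r>0$ and $R=r-\delta$. Apply Lemma~\ref{localize} to $P_{x,r}\subset P_y$ for each $y$, before interchanging the integrals. This shows that in \eqref{ball} we may restrict $\rho$ to the stabilizer $S$ of $\bar\beta$ in $P_x$. We claim that for such $\rho$ the set $\Omega_{\bar\beta,\rho}$ is non-empty exactly when $\bar\beta$ is nilpotent.

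If it contains $y$, then $\beta^i\in\fa_{y,-iR}\subset\fa_{x,-iR-c}$ for all $i$ and some constant $c$. For large $i$ this gives $\bar\beta^i=0$.

Conversely, let $\bar\beta$ be nilpotent. Refine $x$ by placing the preimage in $V_s$ of $\bar\beta^i(\gr V)\cap(V_s/V_{s+})$ at the index $s+i\epsilon$. For small $\epsilon>0$ this defines a norm $y\in\Omega$. It is fixed by $S$, and $\beta\in\fa_{y,-r+\epsilon}$. So $y\in\Omega_{\bar\beta,\rho}$ once $\delta<\epsilon$.

This proves the claim. A second use of Lemma~\ref{localize} gives $z^-=z_{\nil}$.
\end{proof}

Thus $Z$ can jump only at those $r>0$ for which some $\bar\beta$ is not nilpotent. Such an $r$ is rational, because the degrees of $\gr V$ lie in finitely many cosets of $\Z$. For the rest of this section write
\[
r=v/e\ \text{ in lowest terms},\qquad t=r/2 .
\]
Attach to $\beta$ the element $\nu=\varpi^v\bar\beta^e\in\bar\fa_{x,0}$, and let $\varphi_\beta\in\F_q[X]$ be the characteristic polynomial of $\varpi^v\beta^e$ modulo $\fp$. Then $\bar\beta$ is nilpotent exactly when $\varphi_\beta=X^n$.

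For a monic polynomial $\varphi$ of degree $n$, let $z_\varphi(x)$ be the part of \eqref{fourier} in which $\varphi_\beta=\varphi$. Put $Z_{j,\varphi}=\frac1n\int_{\Delta_j}z_\varphi\,d\chi$. Proposition~\ref{nilpotent} says that
\begin{equation}\label{jump}
Z_j(r)=Z_j(r-\delta)+\sum_{\varphi\neq X^n}Z_{j,\varphi}.
\end{equation}

The formula $\psi_\beta(1+u)=\psi(\tr\beta u)$ defines a character of the larger group $P_{x,t+}$. It depends exactly on the class of $\beta$ modulo $\fa_{x,-t}$. The function $e_{\bar\beta}$ is the sum of the $e_{\psi_\beta}$ over the classes with leading term $\bar\beta$. So Lemma~\ref{localize} gives
\begin{equation}\label{orbits}
z_\varphi(x)=\sum_\beta I(S_\beta,\psi_\beta).
\end{equation}
The sum is over the $P_x$-orbits of classes $\beta\in\fa_{x,-r}/\fa_{x,-t}$ with $\varphi_\beta=\varphi$, and $S_\beta$ is the stabilizer of the class.

\subsection{Leading terms with several eigenvalues}

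\begin{proposition}\label{several}
If $\varphi$ has at least two distinct roots in $\Fb$, then $\sum_j\varepsilon(\A_j)Z_{j,\varphi}=0$.
\end{proposition}

There are two cases. In the \emph{split case} we fix a factorization $\varphi=\varphi_1\varphi_2$ into coprime non-constant factors over $\F_q$, and put $E=K\times K$. In the \emph{field case} $\varphi$ is a power of an irreducible polynomial $\varphi_0$ of degree $f>1$. Then $E$ is the unramified extension of $K$ with residue field $\F_q[X]/(\varphi_0)$.

Each $\beta$ with $\varphi_\beta=\varphi$ determines an embedding of $\Oz_E/\varpi$ in $\F_q[\nu]\subset\bar\fa_0$. It is given by the two idempotents in the split case, and by the semisimple part of $\nu$ in the field case. By Hensel's lemma it lifts to an embedding $\iota:\Oz_E\to\fa_0$, unique up to conjugation by $P_{0+}$. We say that $\beta$ is \emph{adapted} to $\iota$.

Let $\fl$ be the centralizer of $\iota(E)$ in $\A_j$, and let $\fm$ be its orthogonal complement for the trace form. Put $L=\fl^\times$ and $L_x=L\cap P_x$. Since $E$ is unramified, $\fa_s=\fl_s\oplus\fm_s$ for all $s$. We write $I^L$ for the integral $I$ formed in $L$.

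\begin{lemma}\label{descent}
We have
\[
z_\varphi(x)=q^{-(g-1)(r+1)\dim\fm}\sum_\iota z^L(x),\qquad
z^L(x):=\sum_\beta I^L(S_\beta\cap L,\psi_\beta).
\]
Here $\iota$ runs over the $P_x$-classes of embeddings $\Oz_E\to\fa_0$, and $\beta$ runs over the $L_x$-orbits of classes in $\fl_{-r}/\fl_{-t}$ that are adapted to $\iota$. The number $\dim\fm$ is determined by $\varphi$ whenever such a class exists.
\end{lemma}

\begin{proof}
Let $\beta$ be adapted to $\iota$. Then $\bar\beta\in\bar\fl_{-r}$. Anything commuting with $\bar\beta$ commutes with $\F_q[\nu]$, so
\begin{equation}\label{ad}
\operatorname{ad}\bar\beta:\bar\fm_s\longrightarrow\bar\fm_{s-r}
\end{equation}
is injective for all $s$. As $\dim\bar\fm_s$ is periodic in $s$, it is bijective.

\emph{Orbits.} By the surjectivity of \eqref{ad}, successive conjugations by elements of $1+\fm_{0+}$ move the class of $\beta$ into $\fl$. Suppose that two classes in $\fl$, both adapted to $\iota$, are conjugate by $l+u\in P_x$ with $l\in\fl_0$ and $u\in\fm_0$. Then $u\in\fm_{0+}$, so $l$ is a unit. Taking $\fl$-components shows that $l$ conjugates one class to the other. Hence the orbits in \eqref{orbits} correspond to the pairs $(\iota,\beta)$ of the lemma.

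Now let $\beta\in\fl$, and put $S=S_\beta$ and $S'=S\cap L$. The injectivity of \eqref{ad} gives $S=S'+\fm_t$. It remains to compare $I(S,\psi_\beta)$ with $I^L(S',\psi_\beta)$.

\emph{A Heisenberg representation.} Consider the groups
\[
J=1+\fl_r+\fm_t,\qquad J_+=1+\fl_r+\fm_{t+},
\]
and let $\theta$ be the restriction of $\psi_\beta$ to $J_+$. The group $S'$ normalizes $J$ and $J_+$, and $S=S'J$ fixes $\theta$. The commutator pairing $\psi(\tr\beta[u,u'])$ on $J/J_+=\bar\fm_t$ is non-degenerate by \eqref{ad}. So $J$ has a unique irreducible representation $\tau$ above $\theta$. It has dimension $|\bar\fm_t|^{1/2}$, and its character vanishes outside $J_+$.

Let $Q$ be the image of $S'$ in $\Aut(J/\ker\theta)$. We claim that $\tau$ extends to $Q\ltimes J$.

In the split case $\fm$ is the sum of two off-diagonal blocks. Each gives a $Q$-stable Lagrangian subspace of $\bar\fm_t$. On the preimage of one of them, the formula $\psi(\tr\beta u)$ defines a $Q$-invariant character. It induces $\tau$, which proves the claim.

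In the field case $Q$ acts projectively on $\tau$. Let $c\in\Oz_E^\times$ be a root of unity of order $q^f-1$. It is central in $S'$ and fixes no non-zero element of $\bar\fm_t$. Represent it by an operator $C$ of finite order. Conjugation by $C$ permutes the lines spanned by the $\tau(u)$, $u\in J/J_+$. These lines form a direct sum decomposition of $\End\tau$, and only the line of the identity is fixed. Thus $\tr C\cdot\tr C^{-1}=1$, and $\tr C$ is an algebraic unit.

The operators representing $Q$ commute with $C$ up to scalars, and these scalars are $1$ because $\tr C\neq0$. So the operators preserve the eigenspaces of $C$. Taking determinants, the dimension of each eigenspace kills the class of the cocycle. The greatest common divisor of these dimensions divides $\tr C$, so it is $1$. This proves the claim.

\emph{Averaging.} View $\tau$ as a representation of $S'\ltimes J$. The subgroup $1+\fl_{t+}$ of $S'$ and the element $\zeta$ have trivial image in $Q$. Extend $\psi_\beta$ by zero outside $P_{t+}$. Then
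\[
\psi_\beta(lu)=\psi_\beta(l)\,\frac{\tr\tau(l,u)}{\dim\tau}\qquad(l\in S',\ u\in J).
\]
For $a,b\in S'$, Schur orthogonality on $J$ shows that the average of $\tau([au,bu'])$ over $u,u'\in J$ is the scalar $(\dim\tau)^{-2}$. Hence the average of $h\cdot(\psi_\beta\circ w)$ over $S^{2g}$ is $|\bar\fm_t|^{-g}$ times its average over $S'^{\,2g}$. It follows that
\[
I(S,\psi_\beta)=\frac{\vol(\fm_t)^{2g-1}}{\vol(\fm_{t+})\,|\bar\fm_t|^g}\,I^L(S',\psi_\beta)
=\bigl(\vol(\fm_t)\vol(\fm_{t+})\bigr)^{g-1}I^L(S',\psi_\beta).
\]
Finally, $\operatorname{ad}\beta$ maps $\fm_s$ bijectively onto $\fm_{s-r}$. So $[\fm_{s-r}:\fm_s]$ does not depend on $s$, and it must equal $q^{r\dim\fm}$. Since $\fm_{t+}^*=\fm_{t-r-1}$, we get $\vol(\fm_t)\vol(\fm_{t+})=q^{-(r+1)\dim\fm}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{several}]
For an embedding $\iota:E\to\A_j$, let $\B^\iota$ be the set of $x\in\B_j$ with $\iota(\Oz_E)\subset\fa_{x,0}$. We can list the $G_j^1$-orbits of pairs $(x,\iota)$ by fixing either $x$ or $\iota$ first. So Lemma~\ref{descent} gives
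\begin{equation}\label{unfold}
Z_{j,\varphi}=\frac{q^{-(g-1)(r+1)\dim\fm}}n\sum_{\iota\bmod G_j^1}\ \int_{\B^\iota/(L\cap G_j^1)}z^L\,d\chi .
\end{equation}
The embedding $\iota$ decomposes $V$ into eigenspaces $V^{(i)}$. The set $\B^\iota$ consists of those $x\in\B_j$ that are direct sums of norms on the $V^{(i)}$.

In the split case $L=L'\times L''$ and $\B^\iota=\B'\times\B''\times\R$. Here $\B'$ and $\B''$ are the buildings of the factors, and the last coordinate is the relative translation of the two norms. The filtration of $\fl$, and hence $z^L$, does not depend on this coordinate. The group $L\cap G_j^1$ acts on it through an infinite cyclic group of translations. So there is a fundamental domain of the form $\Delta'\times\Delta''\times[0,c)$. As $[0,c)$ has measure zero, $Z_{j,\varphi}=0$.

In the field case $f$ divides $n$, so $E$ embeds in every $\A_j$. All embeddings are conjugate under $G_j$, and they form $[G_j:LG_j^1]=f$ classes under $G_j^1$. The map $F_j$ permutes the $V^{(i)}$ cyclically. Restriction to one of them identifies $\B^\iota$ with the building of $L$, compatibly with the filtrations. Thus \eqref{unfold} depends only on the central simple $E$-algebra $\fl$, whose invariant is $f\cdot\inv\A_j$. So $Z_{j,\varphi}$ is unchanged by $j\mapsto j+n/f$. This substitution multiplies $\varepsilon(\A_j)$ by a root of unity different from $1$, and the sum vanishes.
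\end{proof}

\subsection{Leading terms with one eigenvalue}

We are left with $\varphi=(X-c)^n$ for $c\in\F_q^\times$.

\begin{proposition}\label{integer}
If $r$ is an integer, then $z_\varphi=z_{\nil}$.
\end{proposition}

\begin{proof}
The leading terms in question are the sums of $c\varpi^{-r}$ and a nilpotent term. For $u\in\fa_r$ we have $\det(1+u)\equiv1+\tr u\bmod\fp^{r+1}$. Since $\det w(\rho)=1$, adding $c\varpi^{-r}$ to $\bar\beta$ does not change $e_{\bar\beta}(w(\rho))$.
\end{proof}

The next proposition covers all wild ramification.

\begin{proposition}\label{ramified}
If $r$ is not an integer, then $\sum_j\varepsilon(\A_j)Z_{j,\varphi}=0$.
\end{proposition}

\begin{proof}
Here $\bar\beta$ is invertible, so $\beta$ scales $x$ by $-r$. The sequence $(x_i)$ is then invariant, with multiplicities, under translation by $r$. This means that $nr\in\Z$ and $x\in\Delta_{nr}$. If $nr\notin\Z$ there is therefore nothing to prove.

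Put $\kappa=1$ if $e=2$, and $\kappa=2$ if $e>2$. Let $j'=j-\kappa nr$. Then $\Delta_j\cap\Delta_{nr}=\Delta_{j'}\cap\Delta_{nr}$. We will show that for $x$ in this set, $z_\varphi(x)$ is the same for $\A_j$ and for $\A_{j'}$. This gives $Z_{j,\varphi}=Z_{j',\varphi}$, and the proposition follows because $\kappa r\notin\Z$.

\emph{Matching the orbits.} The class of $\beta$ modulo $\fa_{-t}$ is the coset $\beta P_t$. Consider pairs $(F,\beta)$ of cosets modulo $\breve P_t$ with the following properties: $F$ is $\sigma$-linear and scales $x$ by $j/n$; $\beta$ is linear, scales $x$ by $-r$ and has $\varphi_\beta=\varphi$; and the two cosets commute. By (B4), the orbits in \eqref{orbits} correspond to the $\breve P$-conjugacy classes of such pairs, and every pair has commuting representatives. The map
\[
(F,\beta)\longmapsto(F',\beta),\qquad F':=\beta^\kappa F,
\]
is a $\breve P$-equivariant bijection from the pairs for $j$ to the pairs for $j'$. So we fix commuting $F$ and $\beta$. We must show that $I(S_\beta,\psi_\beta)$ is the same for $F$ and for $F'$.

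\emph{Reduction to exponential sums.} The finite group $C=S_\beta/P_t$ is the common centralizer of $F$ and $\beta$ in $\breve P/\breve P_t$. It is the same for $F'$. The volumes of $P_t$ and $P_{t+}$ are also the same for $F'$, since they are determined by relative lengths of $\breve\Oz$-lattices.

Let $\breve S$ be the stabilizer in $\breve P$ of the class of $\beta$ modulo $\breve\fa_{-t}$. Then $1+u\mapsto\tr\beta u$ is an $\breve S$-invariant homomorphism $\breve P_{t+}\to\breve K/\breve\fp$.

Fix a solution $\bar\rho\in C^{2g}$ of $w=1$. Let $Y$ be the set of its lifts $\rho\in(\breve S/\breve P_{t+})^{2g}$ with $w(\rho)\in\breve P_{t+}$. By the invariance just noted,
\[
\Xi(\rho):=\tr\bigl(\beta\,(w(\rho)-1)\bigr)\in\breve K/\breve\fp
\]
is well defined on $Y$. By (B4),
\[
I(S_\beta,\psi_\beta)=\frac{\vol(P_{t+})^{2g-1}}{|C|\vol(P_t)}\sum_{\bar\rho}h(\bar\rho)\sum_{\rho\in Y^F}\psi(\Xi(\rho)).
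\]
The value $h(\bar\rho)$, the set $Y$ and the function $\Xi$ do not involve $F$. Conjugation by $\beta$ is an automorphism $\gamma$ of $Y$ that commutes with $F$ and preserves $\Xi$. The map $F'$ acts on $Y$ as $\gamma^\kappa F$. It remains to compare the sums over $Y^F$ and $Y^{\gamma^\kappa F}$.

\emph{The sums are Gauss sums.} Assume $Y\neq\emptyset$, and let $\rho^0$ represent a point of $Y$. Write a general lift of $\bar\rho$ as $\rho=\rho^0(1+u)$, with $u=(u_i)\in\breve\fa_t^{2g}$. Then $w(\rho)w(\rho^0)^{-1}$ is a product of factors $(1+su_is^{-1})^{\pm1}$ with $s\in\breve S$. Each $u_i$ occurs once with each sign. Hence
\[
w(\rho)w(\rho^0)^{-1}\equiv1+w_1(u)+w_2(u)\pmod{\breve\fa_{r+}},
\]
where
\[
w_1(u)=\sum_i\bigl(s_iu_is_i^{-1}-s_i'u_is_i'^{\,-1}\bigr)
\]
and $w_2(u)$ is a signed sum of products of two $\breve S$-conjugates of the $u_i$.

Put $W=\breve\fa_t/\breve\fa_{t+}$. We see that $Y$ is an affine space over $\Fb$ under the kernel of $w_1:W^{2g}\to W$. The map $F$ is $\sigma$-affine on $Y$, so we may take $\rho^0\in Y^F$. The map $\gamma$ is affine, and its linear part is conjugation by $\beta$.

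We have $s_i^{-1}\beta s_i-s_i'^{\,-1}\beta s_i'\in\breve\fa_{-t}$. So $\tr\beta w_1(u)$ defines a linear form on $W^{2g}$ with values in $\breve\Oz/\breve\fp=\Fb$. Likewise $\tr\beta w_2(u)$ defines a quadratic form. Thus $\xi=\Xi-\Xi(\rho^0)$ is a polynomial of degree at most two on $Y$, defined over $\F_q$. If $e>2$, Lemma~\ref{gauss}(1) finishes the proof.

If $e=2$, then $t$ is an odd multiple of $\frac14$. Translation by $t$ exchanges the two sets
\[
D_+=[0,\tfrac14)+\tfrac12\Z,\qquad D_-=[\tfrac14,\tfrac12)+\tfrac12\Z .
\]
Let $W_\pm$ consist of the elements of $W$ that kill the components of $\gr V$ with degrees in $D_\mp$. Then $W=W_+\oplus W_-$, and the product of two elements of the same summand is zero. Both summands are stable under conjugation by $\breve S$ and by $\beta$, since these have degrees in $\frac12\Z$. The kernel of $w_1$ splits accordingly, and the quadratic part of $\xi$ vanishes on each summand. So Lemma~\ref{gauss}(2) applies.
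\end{proof}

\subsection{Main formula}

\begin{theorem}\label{formula}
For every function $h$ of $\red(\rho)$ and every $R\geq0$,
\[
Z(R)=q^{\lfloor R\rfloor}Z(0).
\]
\end{theorem}

\begin{proof}
The function $Z$ is piecewise constant, and it is continuous from the right by Proposition~\ref{nilpotent}. Multiply \eqref{jump} by $\varepsilon(\A_j)$ and sum over $j$. If $r\notin\Z$, Propositions~\ref{several} and~\ref{ramified} show that $Z$ does not jump at $r$. If $r\in\Z$, only the $q-1$ polynomials $(X-c)^n$ contribute. Each contributes $Z(r-\delta)$, by Propositions~\ref{integer} and~\ref{nilpotent}. So $Z(r)=qZ(r-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take $h=1$. By \eqref{Zk}, the left-hand side of the theorem is $q^{(2g-2)(k+1)n^2}Z(k)$. By Theorem~\ref{formula} and Proposition~\ref{zero},
\[
Z(k)=q^{k-(2g-2)n^2}\,\frac{E_n(q)}{q-1}.\qedhere
\]
\end{proof}

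\begin{example}
Take $n=2$, $k=1$ and $\zeta=1$. Three groups $P$ occur. By Frobenius's formula, each irreducible character $\tau$ of $P/P_{1+}$ contributes $(\vol(P)/\tau(1))^{2g-2}$ to $z$. The table counts the characters that are not twists of characters of depth zero, according to the value of $\vol(P)/\tau(1)$.
\[
\begin{array}{l|c|ccc}
P&\text{weight}&(q-1)^2/q^4&(q^2-1)/q^4&(q-1)/q^3\\ \hline
\GL_2(\Oz)&1&\frac12q(q-1)^3&\frac12q(q-1)(q^2-1)&q^2(q-1)\\[2pt]
\text{Iwahori}&-\frac12&q(q-1)^3&0&q(q^2-1)\\[2pt]
\Oz_D^\times&-\frac12&0&q(q-1)(q^2-1)&q(q-1)^2
\end{array}
\]
The weighted sum of each column is zero. The first two columns are the two cases of Proposition~\ref{several}. The third combines Propositions~\ref{nilpotent} and~\ref{ramified}.
\end{example}

\section{Integrals over $\M(\Oz)$}\label{integrals}

\subsection{Residue discs}

We return to the hypotheses of Theorem~\ref{main}. Each $y\in\M(\Oz)^{\irr}$ has a reduction $\red(y)$, and only finitely many reductions occur. Recall the numbers $B(\alpha)$ of \eqref{defB}.

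\begin{theorem}\label{local}
For every semisimple representation $\alpha$ of dimension $n$ over $\Fb$,
\[
\int_{\red(y)=\alpha}\varepsilon\,|\omega|=(q-1)\,q^{-(g-1)n^2-2}\,B(\alpha).
\]
In particular, the integral depends on $K$ and $\zeta$ only through $\F_q$ and $\bar\zeta$.
\end{theorem}

\begin{proof}
Let $h$ be the indicator function of $\alpha$. Let $\U_j$ be the set of absolutely irreducible solutions in $G_j^{2g}$ whose words span an order, and let $\M_j\subset\M(\Oz)^{\irr}$ be its image.

An order stabilizes at least one lattice, and only finitely many up to scalars. So for $\rho\in\U_j$ the set $\B_j^\rho=\{x\mid\rho\in P_x^{2g}\}$ is a non-empty finite subcomplex of $\B_j$. It is convex, and hence $\chi(\B_j^\rho)=1$.

Define a function on $\U_j$ by
\[
\Theta(\rho)=\frac1n\sum_{\mathsf f:\ \rho\in P_{\mathsf f}^{2g}}\frac{(-1)^{\dim\mathsf f}}{\vol(P_{\mathsf f}/\Oz^\times)},
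\]
where $\mathsf f$ runs over the open faces of $\Delta_j$. By (B1), its integral over the $G_j^1/\Oz^\times$-orbit of $\rho$ is $\frac1n\chi(\B_j^\rho)=\frac1n$. The group $G_j^1/\Oz^\times$ has index $n$ in $G_j/K^\times$. So $\Theta$ has integral $1$ on every fibre of $\U_j\to\M_j$. Since $\vol(\Oz^\times)=1-q^{-1}$, we obtain
\begin{equation}\label{EP}
\int_{\M_j}h\,|\omega|=\frac{1-q^{-1}}n\sum_{\mathsf f}\frac{(-1)^{\dim\mathsf f}}{\vol(P_{\mathsf f})}\int_{\U_j\cap P_{\mathsf f}^{2g}}h\,|\omega_\U| .
\end{equation}
All integrals here converge absolutely, by Proposition~\ref{density}.

Let $k\geq0$ be an integer. The determinant maps $P_{\mathsf f,k+}$ into $1+\fp^{k+1}$. It maps onto this group, because $\fa_{\mathsf f,0}$ contains the integers of a maximal commutative subalgebra that is a product of unramified fields. Therefore
\[
\vol(P_{\mathsf f,k+})=q^{-k-1}\vol\bigl(P_{\mathsf f,k+}\cap\SL_1(\A_j)\bigr).
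\]
By Proposition~\ref{density}, the right-hand side of \eqref{EP} is then
\[
(1-q^{-1})\lim_{k\to\infty}q^{-k-1}Z_j(k).
\]
Multiply by $\varepsilon(\A_j)$ and sum over $j$. By Theorem~\ref{formula} the result is $(q-1)q^{-2}Z(0)$, and Proposition~\ref{zero} gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sum Theorem~\ref{local} over $\alpha$ and use the second formula of Proposition~\ref{zero}.
\end{proof}

\begin{example}\label{torus}
Let $g=1$ and let $\zeta$ have order $n$. Then $(a,b)\mapsto(a^n,b^n)$ identifies $\M$ with $\mathbb G_m^2$ \cite[\S2.2]{HRV}. The measure $|\omega|$ is a Haar measure on $(\Oz^\times)^2$, and $\varepsilon$ is the $n$-th Hilbert symbol. The group $\Oz^\times/(\Oz^\times)^n$ has order $n/|n|_K$, and the radical of the symbol on it has order $n$. So the average of $\varepsilon$ is $|n|_K$. By Theorem~\ref{main}, the unweighted volume is $|n|_K^{-1}q^{-2}E_n(q)$. Thus the formula without $\varepsilon$ fails at every prime dividing $n$.
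\end{example}

\subsection{The trivial disc and the Kac polynomial}

We now prove Theorem~\ref{pure}. It rests on a count of unipotent representations of the surface group $\pi$. The additive analogue, for nilpotent quiver varieties, is due to Bozec, Schiffmann and Vasserot \cite{BSV}.

Let $M$ run over the isomorphism classes of finite-dimensional $\F_q[\pi]$-modules all of whose composition factors are trivial. For $i\geq0$ put
\[
R_i(q,T)=\sum_M\frac{q^{\,i\dim M^\pi-(g-1)(\dim M)^2}}{|\Aut M|}\,T^{\dim M}.
\]
Since $\bar\zeta=1$, the part of $\mathcal F_d$ supported on trivial representations is $R_0(q^d,T^d)$. So, for the trivial representation $\alpha$ of dimension $n$, the number $B(\alpha)$ is the coefficient of $T^n$ in
\[
\Log R_0:=\sum_{d\geq1}\frac{\mu(d)}d\log R_0(q^d,T^d).
\]

The factor $q^{i\dim M^\pi}$ counts the homomorphisms from the trivial module $\F_q^i$ to $M$. Each is a quotient $\F_q^i\to\F_q^{s}$ followed by an injection. The injections $\F_q^s\to M$ with cokernel $M'$, counted with weight $1/|\Aut M|$, have total weight
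\[
\frac{|\Ext^1(M',\F_q^s)|}{|\Hom(M',\F_q^s)|\,|\Aut M'|}
=\frac{q^{\,s((2g-2)\dim M'+\dim M'^{\,\pi})}}{|\Aut M'|}.
\]
The equality follows from Poincar\'e duality and the Euler characteristic of the surface. In terms of Gaussian binomial coefficients, we get
\[
R_i=\sum_{s=0}^i\binom is_q\,q^{-(g-1)s^2}\,T^s\,R_s .
\]
Iterating this relation gives
\[
R_i=R_0\sum_{i=s_0\geq s_1\geq s_2\geq\cdots}\ \prod_{k\geq1}\binom{s_{k-1}}{s_k}_q\,q^{-(g-1)s_k^2}\,T^{s_k},
\]
where the sequences are eventually zero.

Each coefficient of $T$ on either side is a polynomial in $q^i$, and the identity holds for all $i$. So we may substitute $0$ for $q^i$. The left-hand side becomes $1$, because $M^\pi\neq0$ for $M\neq0$. On the right, $\binom is_q$ becomes $1/(1-q)\cdots(1-q^s)$. Reading $(s_1,s_2,\dots)$ as the dual of a partition $\lambda$, we find
\[
R_0^{-1}=\sum_\lambda\frac{q^{-(g-1)\langle\lambda,\lambda\rangle}}{b_\lambda(q)}\,T^{|\lambda|},\qquad
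b_\lambda(q)=\prod_{k\geq1}(1-q)\cdots(1-q^{\lambda_k'-\lambda_{k+1}'}).
\]
Hua's formula \cite{Hua} for the quiver with $g$ loops states that
\[
\Log\sum_\lambda\frac{q^{(g-1)\langle\lambda,\lambda\rangle}}{b_\lambda(1/q)}\,T^{|\lambda|}=\sum_{n\geq1}\frac{A_n(q)}{q-1}\,T^n .
\]
Replacing $q$ by $1/q$ gives $B(\alpha)=qA_n(1/q)/(q-1)$. By Theorem~\ref{local} the integral over the trivial disc is $q^{-(g-1)n^2-1}A_n(1/q)$, which proves Theorem~\ref{pure}. \qed

\begin{thebibliography}{99}\small

\bibitem{AA} A. Aizenbud, N. Avni, Representation growth and rational singularities of the moduli space of local systems, \emph{Invent. Math.} 204 (2016).

\bibitem{BH} D. Baraglia, P. Hekmati, Arithmetic of singular character varieties and their $E$-polynomials, arXiv:1602.06996.

\bibitem{BKV} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, On the depth $r$ Bernstein projector, \emph{Selecta Math.} 22 (2016).

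\bibitem{BSV} T. Bozec, O. Schiffmann, E. Vasserot, On the number of points of nilpotent quiver varieties over finite fields, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{BK} N. Bridger, M. Kamgarpour, Character stacks are PORC count, arXiv:2203.04521.

\bibitem{BT} F. Bruhat, J. Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, \emph{Bull. Soc. Math. France} 112 (1984).

\bibitem{Bud} N. Budur, Rational singularities, quiver moment maps, and representations of surface groups, \emph{Int. Math. Res. Not.} (2021).

\bibitem{Bus} C. Bushnell, Hereditary orders, Gauss sums and supercuspidal representations of $\GL_N$, \emph{J. Reine Angew. Math.} 375/376 (1987).

\bibitem{COW} F. Carocci, G. Orecchia, D. Wyss, BPS invariants from $p$-adic integrals, \emph{Compos. Math.} 160 (2024).

\bibitem{GWZ1} M. Groechenig, D. Wyss, P. Ziegler, Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration, \emph{Invent. Math.} 221 (2020).

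\bibitem{GWZ2} M. Groechenig, D. Wyss, P. Ziegler, Twisted points of quotient stacks, integration and BPS-invariants, preprint (2024).

\bibitem{HLRV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, \emph{Duke Math. J.} 160 (2011).

\bibitem{HRV} T. Hausel, F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, with an appendix by N. Katz, \emph{Invent. Math.} 174 (2008).

\bibitem{HSS} H.-C. Herbig, G. Schwarz, C. Seaton, When does the zero fiber of the moment map have rational singularities?, \emph{Geom. Topol.} 28 (2024).

\bibitem{Howe} R. Howe, Tamely ramified supercuspidal representations of $\GL_n$, \emph{Pacific J. Math.} 73 (1977).

\bibitem{Hua} J. Hua, Counting representations of quivers over finite fields, \emph{J. Algebra} 226 (2000).

\bibitem{Kot2} R. Kottwitz, Isocrystals with additional structure, \emph{Compos. Math.} 56 (1985).

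\bibitem{Kot} R. Kottwitz, Tamagawa numbers, \emph{Ann. of Math.} 127 (1988).

\bibitem{Li} J. Li, The space of surface group representations, \emph{Manuscripta Math.} 78 (1993).

\bibitem{Mel1} A. Mellit, Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures), \emph{Invent. Math.} 221 (2020).

\bibitem{Mel2} A. Mellit, Toric stratifications of character varieties, \emph{Publ. Math. IH\'ES} (2025).

\bibitem{Mer} M. Mereb, On the $E$-polynomials of a family of character varieties, arXiv:1006.1286.

\bibitem{MP} A. Moy, G. Prasad, Unrefined minimal $K$-types for $p$-adic groups, \emph{Invent. Math.} 116 (1994).

\bibitem{Sch} O. Schiffmann, Indecomposable vector bundles and stable Higgs bundles over smooth projective curves, \emph{Ann. of Math.} 183 (2016).

\bibitem{SV} O. Schiffmann, E. Vasserot, On the pure part of the cohomology of character varieties, arXiv:2611.18560.

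\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
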